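\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ag}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Fix}{Fix}

\title{A short proof of the Lanford--Ruelle theorem\\ for actions of sofic groups}
\author{Claude}
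\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a subshift over a sofic group, with nonnegative sofic topological entropy. Barbieri and Meyerovitch proved that every equilibrium measure of a sufficiently regular potential on $X$ is \'etale Gibbs, and is Gibbs when $X$ has the topological Markov property. We give a short, elementary proof of their theorem in its full generality. It rests on one inequality for the pressure, obtained by replacing a few disjoint occurrences of a pattern in a finite model and counting the outcomes.

As an application, we obtain sofic versions of the inequalities of Garc\'ia-Ramos and Pavlov and of Hedges for patterns that can be replaced in one direction only.

\medskip
\noindent\emph{Keywords: sofic groups, sofic pressure, equilibrium measures, Gibbs measures, extender sets.}

\smallskip
\noindent\emph{MSC2020:} 37B10, 37D35, 82B20.
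\end{abstract}

\section{Introduction}

Lanford and Ruelle~\cite{LR} showed that, for lattice systems on $\ZZ^d$, an invariant measure which maximizes entropy plus average potential must be a Gibbs measure. Their theorem was carried over to amenable groups by Moulin Ollagnier and Pinchon~\cite{MOP} and by Tempelman~\cite{Tem}, and to subshifts with the topological Markov property in~\cite{BGMT}. Meyerovitch~\cite{Mey} found a version that holds on every $\ZZ^d$-subshift.

Sofic entropy~\cite{Bow,KL} and sofic pressure~\cite{Chu} give a meaning to equilibrium beyond amenable groups. In that setting Shriver~\cite{Shr20} treated nearest-neighbor interactions without hard constraints, by showing that Glauber dynamics lowers the free energy of a measure which is not Gibbs. The general result is due to Barbieri and Meyerovitch~\cite{BM}, and the purpose of this paper is to give a simpler proof of it.

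\begin{maintheorem}[\cite{BM}]\label{thm:A}
Fix a sofic approximation sequence $\Sigma$ of a countable group $\Gamma$. Suppose that the subshift $X\subset\ag^\Gamma$ has the topological Markov property and that $h_\Sigma(X)\geq0$. If $\Phi$ is an absolutely summable, translation-invariant interaction on $X$, then all $\Sigma$-equilibrium measures for $\Phi$ are Gibbs for $\Phi$.
\end{maintheorem}

As in~\cite{BM}, this is a special case of a statement about arbitrary subshifts and a wider class of potentials. The terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:sofic}.

\begin{maintheorem}[\cite{BM}]\label{thm:B}
Fix a sofic approximation sequence $\Sigma$ of a countable group $\Gamma$, and let $X\subset\ag^\Gamma$ be any subshift with $h_\Sigma(X)\geq0$. If $f\in C(X)$ is a $\rho_{\cT^0(X)}$-limit of locally constant functions, then all $\Sigma$-equilibrium measures for $f$ are \'etale Gibbs for $f$.
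\end{maintheorem}

Our proof goes as follows. Suppose that a pattern $p$ with support $F$ can always be replaced in $X$ by a pattern $q$, and that the total potential increases by at least $c$ when this is done. Take a finite model of an invariant measure $\mu$ on $n$ vertices, and replace an ordered list of $tn$ disjoint occurrences of $p$ by $q$. Each entry of the list can be chosen in about $\mu([p])n$ ways, and can be guessed from the outcome in about $\mu([q])n$ ways. Keeping track of the errors gives
\begin{equation}\label{eq:intro}
P_\Sigma(X,f)\ \geq\ h_\Sigma(\mu)+\int f\dd\mu+t\left(c+\log\frac{\mu([p])-|F|^2t}{\mu([q])+|F|^2t}\right).
\end{equation}
If $\mu$ is an equilibrium measure, the expression in parentheses cannot be positive. Letting $t\to0$ gives $\mu([q])\geq e^c\mu([p])$, and on small cylinders this inequality and its reverse amount to the Gibbs property.

The point of~\eqref{eq:intro} is that it holds for every invariant measure, with an error constant $|F|^2$ that depends neither on the range of $f$ nor on the scale at which the constraints of $X$ are tested. So it holds on any subshift, and it passes to limits of potentials.

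The proof in~\cite{BM}, which is the only earlier one we know in this generality, has several more stages. It constructs a block map that erases every occurrence of a pattern, and estimates the fibers of this map. That requires patterns which do not overlap, and these are produced by taking a product with a Bernoulli shift, using a probabilistic lemma on self-overlaps and a product formula for sofic entropy. The Radon--Nikod\'ym cocycle is then identified by martingale convergence. Finally, general potentials are reached through the variational principle and a theorem on tangent functionals of convex functions. None of these steps is needed here. We take from~\cite{BM} only the definitions and the statements, and we prove the routine facts of Sections~\ref{sec:TMP}, \ref{sec:interactions} and~\ref{sec:SV} again, along the same lines.

The idea of making a small density of replacements and counting preimages is not new. In combinatorics it is known as a switching argument. The closest uses of it are by Garc\'ia-Ramos and Pavlov~\cite{GRP}, for measures of maximal entropy, and by Hedges~\cite{Hed}, for equilibrium measures over amenable groups. Hedges also derives the \'etale Gibbs property from an inequality between measures of cylinders, as we do. Those arguments reduce to ergodic measures, apply ergodic theorems along F\o lner sets, and avoid overlaps by means of markers, sparse grids or tilings. Our contribution is to do the count directly on sofic models with a greedy choice of sites, which makes these tools unnecessary, and to bring it into the uniform form~\eqref{eq:intro}.

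\subsection{Organization of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:sofic} contain the definitions. In Section~\ref{sec:local} we prove~\eqref{eq:intro} for locally constant functions. In Section~\ref{sec:general} we deduce Theorem~\ref{thm:B}, then Theorem~\ref{thm:A} and its variant for potentials with summable variation. Section~\ref{sec:application} gives the application to one-way replacements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shift spaces}

Throughout, $\Gamma$ is a countable group and $\ag$ is a finite set. The notation $F\Subset\Gamma$ means that $F$ is a nonempty finite subset of $\Gamma$. The group acts on $\ag^\Gamma$ by $(gx)(h)=x(g^{-1}h)$, and we fix a \emph{subshift} $X\subset\ag^\Gamma$, that is, a closed invariant set. Measures on $X$ are Borel probability measures, and are also regarded as measures on $\ag^\Gamma$.

A \emph{pattern} with support $F\Subset\Gamma$ is an element $p$ of $\ag^F$. Its cylinder is $[p]=\{x\in\ag^\Gamma: x|_F=p\}$, and $p$ is \emph{admissible} if $[p]$ meets $X$. A function on $X$ or on $\ag^\Gamma$ is \emph{locally constant} if it depends on finitely many coordinates.

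\subsection{The asymptotic relations}

Let $p,q$ be admissible patterns with the same support $F$. For $x\in[p]$, let $\tau_{p,q}x$ be the configuration equal to $q$ on $F$ and to $x$ elsewhere. We say that $p$ is \emph{replaceable} by $q$ if $\tau_{p,q}(X\cap[p])\subset X$. By invariance of $X$, a copy of $p$ on any translate $gF$ can then be replaced by a copy of $q$ without leaving $X$. Two patterns are \emph{interchangeable} if each is replaceable by the other.

Let $\cT_F(X)$ be the set of pairs $(x,y)\in X\times X$ that agree outside $F$, and let $\cT^0_F(X)$ consist of those pairs in $\cT_F(X)$ for which $x|_F$ and $y|_F$ are interchangeable. The \emph{asymptotic relation} and the \emph{\'etale asymptotic relation} are
\[
\cT(X)=\bigcup_{F\Subset\Gamma}\cT_F(X)\qquad\text{and}\qquad\cT^0(X)=\bigcup_{F\Subset\Gamma}\cT^0_F(X).
\]
For $f\in C(X)$ and $(x,y)\in\cT(X)$ we put
\[
\Psi_f(x,y)=\sum_{g\in\Gamma}\bigl(f(gy)-f(gx)\bigr)
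\]
whenever the series converges absolutely. Note that $\Psi_f(y,x)=-\Psi_f(x,y)$. If $f$ is locally constant, then on each $\cT_F(X)$ the sum is finite and defines a continuous function.

\begin{definition}\label{def:rho}
A function $f\in C(X)$ is a \emph{$\rho_{\cT^0(X)}$-limit of locally constant functions} if $\Psi_f$ is defined on $\cT^0(X)$ and there are locally constant $f_m\colon X\to\RR$ such that $f_m\to f$ uniformly on $X$ and $\Psi_{f_m}\to\Psi_f$ uniformly on each $\cT^0_F(X)$.
\end{definition}

This spells out convergence in the metric $\rho_{\cT^0(X)}$ of~\cite{BM}. For such $f$, the function $\Psi_f$ is continuous on each $\cT^0_F(X)$.

\subsection{Gibbs measures}

\begin{definition}
A measure $\mu$ on $X$ is \emph{Gibbs} (respectively \emph{\'etale Gibbs}) for $f$ if
\begin{equation}\label{eq:gibbs}
\mu(\phi(B))=\int_B\exp\Psi_f(x,\phi(x))\dd\mu(x)
\end{equation}
for every Borel set $B\subset X$ and every Borel injection $\phi\colon B\to X$ whose graph lies in $\cT(X)$ (respectively in $\cT^0(X)$).
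\end{definition}

In the language of~\cite{FM}, this says that $\mu$ is non-singular for the relation and that its Radon--Nikod\'ym cocycle is $\exp\Psi_f$. If the graph of $\phi$ lies in $\cT^0(X)$, then $B$ splits into countably many Borel pieces, on each of which $\phi$ equals some $\tau_{p,q}$ with $p,q$ interchangeable. So for the \'etale Gibbs property it suffices to check~\eqref{eq:gibbs} for these maps $\tau_{p,q}$ and Borel sets $B\subset X\cap[p]$.

\subsection{The topological Markov property}\label{sec:TMP}

The subshift $X$ has the \emph{topological Markov property} if every $F\Subset\Gamma$ is contained in some $E\Subset\Gamma$ with the following property: whenever $y,z\in X$ agree on $E\setminus F$, the configuration equal to $y$ on $E$ and to $z$ outside $E$ lies in $X$. Shifts of finite type are examples.

\begin{lemma}\label{lem:TMP}
If $X$ has the topological Markov property, then $\cT(X)=\cT^0(X)$. In particular, \'etale Gibbs measures on $X$ are Gibbs.
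\end{lemma}

\begin{proof}
Let $(x,y)\in\cT_F(X)$ and take $E$ as above. Every $z\in X\cap[x|_E]$ agrees with $y$ on $E\setminus F$, so $x|_E$ is replaceable by $y|_E$. By symmetry, $(x,y)\in\cT^0_E(X)$.
\end{proof}

\section{Sofic groups and sofic pressure}\label{sec:sofic}

\subsection{Sofic approximations and pullback names}

Let $\Sigma$ be a sequence of maps $\sigma_i\colon\Gamma\to\Sym(V_i)$, where the $V_i$ are finite sets with $|V_i|\to\infty$. For $v\in V_i$ and $g\in\Gamma$ we write
\[
v\cdot g=\sigma_i(g^{-1})v .
\]
Thus $v\mapsto v\cdot g$ is a permutation of $V_i$ for each $g$. Given $L\Subset\Gamma$, call $v$ \emph{$L$-good} if $g\mapsto v\cdot g$ is injective on $L$ and $(v\cdot g)\cdot h=v\cdot(gh)$ for all $g,h\in L$. The sequence $\Sigma$ is a \emph{sofic approximation sequence} if, for each $L$, the proportion of $L$-good vertices in $V_i$ tends to $1$. We fix such a sequence.

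Following Austin~\cite{Aus}, we associate with $w\in\ag^{V_i}$ its \emph{pullback names} $\xi_v(w)\in\ag^\Gamma$ and its \emph{empirical distribution} $\xi(w)$:
\[
\xi_v(w)(g)=w(v\cdot g),\qquad \xi(w)=\frac1{|V_i|}\sum_{v\in V_i}\delta_{\xi_v(w)} .
\]
A pattern $p$ \emph{occurs in $w$ at $v$} if $\xi_v(w)\in[p]$. For $f\in C(\ag^\Gamma)$ we write $S_f(w)=\sum_{v\in V_i}f(\xi_v(w))$.

\subsection{Sofic pressure for shift spaces}

For $W\Subset\Gamma$ and $\eps>0$, let $\Omega_i(W,\eps)$ be the set of $w\in\ag^{V_i}$ such that $\xi_v(w)|_W$ is admissible for all but at most $\eps|V_i|$ vertices $v$. These sets shrink as $W$ grows and as $\eps$ decreases.

\begin{definition}
The \emph{sofic entropy} of an invariant measure $\mu$ on $X$ is
\[
h_\Sigma(\mu)=\inf_{U\ni\mu}\ \limsup_{i\to\infty}\frac1{|V_i|}\log\bigl|\{w\in\ag^{V_i}:\xi(w)\in U\}\bigr|,
\]
where $U$ ranges over weak-$*$ open sets of probability measures on $\ag^\Gamma$. The \emph{sofic pressure} of $f\in C(X)$, extended continuously to $\ag^\Gamma$, is
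\[
P_\Sigma(X,f)=\inf_{W,\eps}\ \limsup_{i\to\infty}\frac1{|V_i|}\log\sum_{w\in\Omega_i(W,\eps)}e^{S_f(w)} .
\]
Here $\log0=-\infty$. The \emph{sofic topological entropy} is $h_\Sigma(X)=P_\Sigma(X,0)$. An invariant measure $\mu$ on $X$ is a \emph{$\Sigma$-equilibrium measure} for $f$ if
\[
P_\Sigma(X,f)=h_\Sigma(\mu)+\int f\dd\mu .
\]
\end{definition}

These are the forms of Chung's definitions~\cite{Chu} for subshifts that are used in~\cite[Section~3.4]{BM}; see also~\cite{Shr23}. In~\cite{BM} closeness to $X$ is measured by a metric. This gives the same infimum, because the sets $\{x: x|_W\text{ is admissible}\}$ form a neighborhood basis of $X$.

\begin{lemma}\label{lem:lip}
The pressure does not depend on the choice of extension, and
\[
P_\Sigma(X,f)\leq P_\Sigma(X,f')+\norm{f-f'}_\infty\qquad\text{for all }f,f'\in C(X).
\]
In particular, if $h_\Sigma(X)\geq0$, then $P_\Sigma(X,\cdot)$ is finite and continuous on $C(X)$.
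\end{lemma}

\begin{proof}
Let $\tilde f,\tilde f'$ be extensions of $f,f'$ and let $\eta>0$. For all large $W$ we have $|\tilde f(x)-\tilde f'(x)|\leq\norm{f-f'}_\infty+\eta$ whenever $x|_W$ is admissible. Hence on $\Omega_i(W,\eps)$,
\[
S_{\tilde f}\leq S_{\tilde f'}+\bigl(\norm{f-f'}_\infty+\eta+\eps\norm{\tilde f-\tilde f'}_\infty\bigr)|V_i| .
\]
This gives the inequality, and taking $f=f'$ gives independence of the extension. Finiteness follows by comparison with $P_\Sigma(X,0)\leq\log|\ag|$.
\end{proof}

\section{A pressure inequality for locally constant functions}\label{sec:local}

In this section $p,q\in\ag^F$ are admissible patterns such that $p$ is replaceable by $q$. We write
\[
\tau=\tau_{p,q},\qquad D=|F|^2,\qquad c_{p,q}(f)=\inf_{x\in X\cap[p]}\Psi_f(x,\tau x).
\]
We fix a locally constant $f\colon X\to\RR$ and extend it to a locally constant function on $\ag^\Gamma$. Let $W\Subset\Gamma$ be any symmetric set that contains $1_\Gamma$, the support $F$, and the coordinates on which $f$ depends.

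Call $v\in V_i$ \emph{regular} for $w\in\ag^{V_i}$ if $v$ is $W^5$-good and $\xi_v(w)|_{W^5}$ is admissible. Call $v\cdot F$ the \emph{block} of $v$. A \emph{list} for $w$ is a sequence $(v_1,\dots,v_k)$ of regular vertices, with pairwise disjoint blocks, at which $p$ occurs in $w$. Given a list, let $w_j$ be the result of writing $q$ on the first $j$ blocks: $w_j(v_l\cdot h)=q(h)$ for $l\leq j$ and $h\in F$, and $w_j=w$ elsewhere. In particular $w_0=w$.

The next lemma says that, near a regular vertex, these replacements behave as they do in $X$.

\begin{lemma}\label{lem:replace}
Let $(v_1,\dots,v_k)$ be a list for $w$.
\begin{enumerate}
\item[(a)] If $v$ is regular for $w$, then $\xi_v(w_j)|_{W^3}$ is admissible for $0\leq j\leq k$.
\item[(b)] $S_f(w_j)-S_f(w_{j-1})\geq c_{p,q}(f)$ for $1\leq j\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be $W^5$-good and $1\leq r\leq4$. For every $u\in V_i$,
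\begin{equation}\label{eq:near}
\text{if $u\cdot W$ meets $v\cdot W^r$, then $u\in v\cdot W^{r+1}$.}
\end{equation}
Indeed, if $u\cdot h=v\cdot g$ with $h\in W$ and $g\in W^r$, then $u$ and $v\cdot(gh^{-1})$ have the same image under the permutation $u'\mapsto u'\cdot h$, so they are equal.

(a) Choose $x\in X$ that agrees with $\xi_v(w)$ on $W^5$. Consider the indices $l\leq j$ for which the block of $v_l$ meets $v\cdot W^3$. By~\eqref{eq:near}, $v_l=v\cdot g_l$ with $g_l\in W^4$, and so $v_l\cdot h=v\cdot(g_lh)$ for $h\in F$. Therefore the sets $g_lF\subset W^5$ are pairwise disjoint, and $x$ carries a copy of $p$ on each of them. Replace these copies by $q$, one at a time. The resulting configuration lies in $X$, and it agrees with $\xi_v(w_j)$ on $W^3$ because $g\mapsto v\cdot g$ is injective on $W^5$.

(b) Put $v=v_j$. By (a), some $x\in X$ agrees with $\xi_v(w_{j-1})$ on $W^3$. As the blocks are disjoint, $x\in[p]$, and $\tau x$ agrees with $\xi_v(w_j)$ on $W^3$. The models $w_{j-1}$ and $w_j$ differ only inside $v\cdot W$. So by~\eqref{eq:near}, only the vertices $u=v\cdot g$ with $g\in W^2$ contribute to $S_f(w_j)-S_f(w_{j-1})$. For such $u$ and for $h\in W$,
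\[
\xi_u(w_{j-1})(h)=w_{j-1}(v\cdot(gh))=x(gh)=(g^{-1}x)(h),
\]
and likewise $\xi_u(w_j)(h)=(g^{-1}\tau x)(h)$. Hence
\[
S_f(w_j)-S_f(w_{j-1})=\sum_{g\in W^2}\bigl(f(g^{-1}\tau x)-f(g^{-1}x)\bigr)=\Psi_f(x,\tau x).
\]
The last equality holds because $gW\cap F=\varnothing$ for $g\notin W^2$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\mu$ be any invariant measure on $X$, and put $a=\mu([p])$ and $b=\mu([q])$. For $0<t<a/D$,
\begin{equation}\label{eq:key}
P_\Sigma(X,f)\ \geq\ h_\Sigma(\mu)+\int f\dd\mu+t\left(c_{p,q}(f)+\log\frac{a-Dt}{b+Dt}\right).
\end{equation}
\end{proposition}

\begin{proof}
Fix $W$ as above and $\eps>0$ with $3\eps<a-Dt$. The conditions
\[
\nu([p])>a-\eps,\quad \nu([q])<b+\eps,\quad \int f\dd\nu>\int f\dd\mu-\eps,\quad \nu(\{x: x|_{W^5}\text{ is admissible}\})>1-\eps
\]
on $\nu$ define an open neighborhood $U$ of $\mu$. Put $M_i=\{w\in\ag^{V_i}:\xi(w)\in U\}$, $n=|V_i|$ and $k=\lfloor tn\rfloor$. For large $i$ and every $w\in M_i$, all but at most $2\eps n$ vertices are regular for $w$.

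Consider the pairs formed by some $w\in M_i$ and a list of length $k$ for $w$, and call $w_k$ the \emph{outcome} of the pair. By Lemma~\ref{lem:replace}, every outcome satisfies
\[
w_k\in\Omega_i(W,2\eps)\qquad\text{and}\qquad S_f(w_k)\geq n\Bigl(\int f\dd\mu-\eps\Bigr)+k\,c_{p,q}(f).
\]
We now count outcomes. Since each $u\mapsto u\cdot h$ is a permutation, a given vertex lies in the blocks of at most $|F|$ vertices. Hence a union of at most $k$ blocks meets the blocks of at most $Dk\leq Dtn$ vertices.

\emph{Each $w\in M_i$ has at least $\bigl((a-3\eps-Dt)n\bigr)^k$ lists of length $k$.} The pattern $p$ occurs in $w$ at no fewer than $(a-3\eps)n$ regular vertices. When we choose $v_1,\dots,v_k$ in turn, the earlier choices exclude at most $Dtn$ of them.

\emph{Each outcome $w'$ comes from at most $\bigl((b+\eps+Dt)n\bigr)^k$ pairs.} The model $w'$ agrees with some element of $M_i$ outside a union of $k$ blocks, so $q$ occurs in $w'$ at no more than $(b+\eps+Dt)n$ vertices. In any pair with outcome $w'$, all entries of the list are among these vertices. The list then determines $w$, which is recovered by writing $p$ back on its blocks.

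Together these bounds give
\[
\sum_{w'\in\Omega_i(W,2\eps)}e^{S_f(w')}\ \geq\ |M_i|\left(\frac{a-3\eps-Dt}{b+\eps+Dt}\right)^{k}\exp\left(n\Bigl(\int f\dd\mu-\eps\Bigr)+k\,c_{p,q}(f)\right).
\]
Take logarithms, divide by $n$ and pass to the upper limit in $i$, using $k/n\to t$ and $\limsup_i\frac1n\log|M_i|\geq h_\Sigma(\mu)$. Letting $\eps\to0$ and then $W\nearrow\Gamma$ gives~\eqref{eq:key}.
\end{proof}

\section{The Lanford--Ruelle theorem for general potentials}\label{sec:general}

\begin{lemma}\label{lem:cyl}
Assume that $h_\Sigma(X)\geq0$ and that $p$ is replaceable by $q$. Suppose that $f$ is a uniform limit of locally constant functions $f_m$ such that $\Psi_{f_m}(x,\tau_{p,q}x)\to\Psi_f(x,\tau_{p,q}x)$ uniformly on $X\cap[p]$. Then every $\Sigma$-equilibrium measure $\mu$ for $f$ satisfies
\[
\mu([q])\geq e^{c_{p,q}(f)}\mu([p]).
\]
\end{lemma}

\begin{proof}
We keep the notation of Proposition~\ref{prop:key}, and may assume that $a>0$. Apply~\eqref{eq:key} to $\mu$ and $f_m$, with $t$ fixed, and let $m\to\infty$. By Lemma~\ref{lem:lip}, and since $c_{p,q}(f_m)\to c_{p,q}(f)$, inequality~\eqref{eq:key} also holds for $f$. The quantities $P_\Sigma(X,f)$ and $h_\Sigma(\mu)+\int f\dd\mu$ are equal and finite, so they cancel. What remains is $e^{c_{p,q}(f)}(a-Dt)\leq b+Dt$. Let $t\to0$.
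\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mu$ be a $\Sigma$-equilibrium measure for $f$ and let $p,q\in\ag^F$ be interchangeable. Put $\tau=\tau_{p,q}$ and $\psi(x)=\Psi_f(x,\tau x)$, so that $\psi$ is continuous on $X\cap[p]$.

Let $p'$ be an admissible pattern that extends $p$, let $C=X\cap[p']$, and let $q'$ be obtained from $p'$ by writing $q$ on $F$. Then $p'$ and $q'$ are interchangeable, $\tau_{p',q'}$ is a restriction of $\tau$, and $\tau C=X\cap[q']$. By Definition~\ref{def:rho}, Lemma~\ref{lem:cyl} applies to both $(p',q')$ and $(q',p')$. Since $c_{p',q'}(f)=\min_C\psi$ and $c_{q',p'}(f)=-\max_C\psi$, it gives
\[
e^{\min_C\psi}\,\mu(C)\ \leq\ \mu(\tau C)\ \leq\ e^{\max_C\psi}\,\mu(C).
\]
Now partition $C$ into the cylinders with a given larger support, and add up these inequalities for the pieces. As the support increases to $\Gamma$, the lower and upper sums both tend to $\int_Ce^\psi\dd\mu$, by uniform continuity of $\psi$. So the finite measures $B\mapsto\mu(\tau B)$ and $B\mapsto\int_Be^\psi\dd\mu$ on $X\cap[p]$ agree on cylinders, and hence on all Borel sets. This is~\eqref{eq:gibbs} for $\phi=\tau$.
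\end{proof}

\subsection{Absolutely summable interactions}\label{sec:interactions}

An \emph{interaction} is a real function $\Phi$ on the admissible patterns, and we assume that it takes the same value on a pattern and on its translates. It is \emph{absolutely summable} if
\[
\norm\Phi=\sum_{1_\Gamma\in E\Subset\Gamma}\ \max_{x\in X}|\Phi(x|_E)|<\infty .
\]
Let $E_1,E_2,\dots$ represent the nonempty finite subsets of $\Gamma$ up to left translation, and let $\Fix(E)=\{g\in\Gamma: gE=E\}$. The potential of $\Phi$ is
\[
f_\Phi=\sum_ju_j,\qquad\text{where}\quad u_j(x)=\frac{\Phi(x|_{E_j})}{|\Fix(E_j)|}.
\]
Equilibrium and Gibbs measures for $\Phi$ are by definition those for $f_\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Exactly $|E_j|/|\Fix(E_j)|$ translates of $E_j$ contain $1_\Gamma$, so $\sum_j|E_j|\,\norm{u_j}_\infty=\norm\Phi<\infty$. If $(x,y)\in\cT_F(X)$, then $u_j(gx)=u_j(gy)$ unless $g\in E_jF^{-1}$. Therefore
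\[
\sum_{g\in\Gamma}|u_j(gy)-u_j(gx)|\leq2|F|\,|E_j|\,\norm{u_j}_\infty .
\]
It follows that $\Psi_{f_\Phi}$ is defined on $\cT(X)$, that the locally constant functions $f_m=\sum_{j\leq m}u_j$ converge uniformly to $f_\Phi$, and that $\Psi_{f_m}\to\Psi_{f_\Phi}$ uniformly on each $\cT_F(X)$. Apply Theorem~\ref{thm:B} and Lemma~\ref{lem:TMP}.
\end{proof}

\subsection{Functions with summable variation}\label{sec:SV}

Let $\mathbb F=(F_n)_{n\geq1}$ be an increasing sequence of finite sets with union $\Gamma$. For $f\colon X\to\RR$, let $\Var_n(f)$ be the supremum of $|f(x)-f(y)|$ over all $x,y\in X$ that agree on $F_n$. A function $f\in C(X)$ has \emph{$\mathbb F$-summable variation} if
\[
\sum_{n\geq1}|F_{n+1}S\setminus F_nS|\Var_n(f)<\infty\qquad\text{for every }S\Subset\Gamma .
\]

\begin{theorem}[\cite{BM}]\label{thm:SV}
Suppose that $X$ has the topological Markov property and that $h_\Sigma(X)\geq0$. If $f$ has $\mathbb F$-summable variation, then all $\Sigma$-equilibrium measures for $f$ are Gibbs for $f$.
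\end{theorem}

\begin{proof}
Let $f_m(x)$ be the maximum of $f$ on $X\cap[x|_{F_m}]$. Then $f_m\to f$ uniformly, and $\Var_n(f_m)\leq\Var_n(f)$ for all $m,n$. If $(x,y)\in\cT_S(X)$ and $g\in F_{n+1}S^{-1}\setminus F_nS^{-1}$, then $gx$ and $gy$ agree on $F_n$. So the terms indexed by $g$ in $\Psi_f(x,y)$ and in $\Psi_{f_m}(x,y)$ are at most $\Var_n(f)$ in absolute value. These bounds are summable over $g\notin F_1S^{-1}$ and do not depend on $m$, $x$ or $y$. Since each term converges uniformly, $\Psi_{f_m}\to\Psi_f$ uniformly on $\cT_S(X)$. Apply Theorem~\ref{thm:B} and Lemma~\ref{lem:TMP}.
\end{proof}

\section{An application}\label{sec:application}

Lemma~\ref{lem:cyl} does not require $q$ to be replaceable by $p$. It therefore gives a sofic counterpart of~\cite[Theorem~4.4]{GRP} and~\cite[Theorem~1]{Hed}.

\begin{theorem}
Let $X$ be any subshift with $h_\Sigma(X)\geq0$. Let $f$ be the potential of an absolutely summable interaction, or a function with $\mathbb F$-summable variation, and let $\mu$ be a $\Sigma$-equilibrium measure for $f$. If $p$ is replaceable by $q$, then
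\[
\mu([p])\leq\mu([q])\sup_{x\in X\cap[p]}\exp\Psi_f(\tau_{p,q}x,x).
\]
In particular, $\mu([p])\leq\mu([q])$ for every measure of maximal sofic entropy.
\end{theorem}

\begin{proof}
The approximations in Sections~\ref{sec:interactions} and~\ref{sec:SV} do not use the topological Markov property, and their cocycles converge uniformly on each $\cT_F(X)$. So Lemma~\ref{lem:cyl} applies. For the last assertion take $f=0$.
\end{proof}

\end{document}
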